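\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,enumerate}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks]{hyperref}

\title{Direct images of relative perfect complexes without properness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\theoremstyle{definition}
\newtheorem*{ex}{Example}
\newtheorem{cosa}[thm]{}
\numberwithin{equation}{thm}

\newcommand{\CE}{\mathcal E}
\newcommand{\CF}{\mathcal F}
\newcommand{\CG}{\mathcal G}
\newcommand{\CH}{\mathcal H}
\newcommand{\CL}{\mathcal L}
\newcommand{\CN}{\mathcal N}
\newcommand{\CO}{\mathcal O}
\newcommand{\CQ}{\mathcal Q}
\newcommand{\D}{\boldsymbol{\mathsf D}}
\newcommand{\LL}{\boldsymbol{\mathsf L}}
\newcommand{\R}{\boldsymbol{\mathsf R}}
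\newcommand{\qc}{\mathsf{qc}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\M}{\mathbf M}
\newcommand{\lto}{\longrightarrow}
\newcommand{\rG}{\R\varGamma}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\h}{H}
\DeclareMathOperator{\perf}{\boldsymbol{\mathsf{Perf}}}
\DeclareMathOperator{\cone}{Cone}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\trdeg}{tr.deg}
\DeclareMathOperator{\supp}{Supp}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a separated morphism of finite type of quasi-compact quasi-separated schemes, and let $\CE$ be perfect relative to $Y$. If $f$ is proper, $\R f_*\CE$ is perfect. We remove properness and find the degrees in which this conclusion survives. They are governed by the loci where the fibers of $\CE$ have low depth. A bound on the dimension of the boundaries of these loci implies that $\R f_*\CE$ is locally a bounded complex of projective modules, finitely generated below a given degree. We give a necessary and sufficient condition for this to hold for all twists of $\CE$. For quasi-projective maps, the dimension bound is equivalent to the conclusion for $\CE$ and its general linear sections. Semicontinuity and Grauert's theorem follow in the same range. There are no Noetherian or flatness hypotheses.
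\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The study of cohomology in proper families rests on the fact that one perfect complex on the base computes the cohomology of all the fibers. Our aim is to determine how much of this fact remains for a family that is not proper.

Beyond the Noetherian case, the proper theory starts with Illusie's relative perfect complexes \cite{Il} and Kiehl's finiteness theorem \cite{Ki}. Alonso, Jerem\'{\i}as and Sancho expressed relative perfection as a boundedness property. They deduced that $\R f_*\CE$ is perfect whenever $\CE$ is $f$-perfect and $f$ is quasi-proper, for instance proper and pseudo-coherent \cite[Theorem 3.3]{AJS}. Recently Hall and Li \cite{HL} have proved Illusie's relative form of Kiehl's theorem and extended it to algebraic stacks. For maps of schemes this line of results stops at properness. Indeed, by a theorem of Lipman, a separated quasi-proper map of finite type between Noetherian schemes is proper; see Sanders \cite{Sa}.

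For non proper maps one expects finiteness only in low degrees. Over a Noetherian base, Grothendieck obtained the coherence of the first direct images of a sheaf from depth conditions \cite[Exp.~VIII and Exp.~XII, \S5]{SGA2}; see \cite{Ba} for an application to moduli. The analytic counterpart is the theory of pseudoconcave spaces and maps \cite{AG,Siu,RR}. We have not found in the literature a statement of this kind for relative perfect complexes over an arbitrary base.

We call a complex \emph{perfect below $n$} if on affine open subsets it is isomorphic to a bounded complex of projective modules whose terms of degree $<n$ are finitely generated. Let $f\colon X\to Y$ be separated of finite type and let $\CE$ be perfect over $Y$. Let $S_k\subset X$ be the closed subset that meets each fiber in the closure of the set of closed points where the derived fiber of $\CE$ has depth $\le k$. Theorem \ref{main} states that $\R f_*\CE$ is perfect below $n$ as soon as each $S_k$ has a compactification $\overline S_k$ over $Y$ with
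\begin{equation*}\tag{$*$}
\dim\,(\overline S_k\setminus S_k)_y<k-n\qquad\text{for all }y\in Y .
\end{equation*}
When $f$ is proper the boundaries are empty and every $n$ is allowed. This gives back the theorem of \cite{AJS} for proper pseudo-coherent maps. In general $\CE$ is not required to extend to a compactification of $X$, and the compactifications are arbitrary.

We also prove two converses. Theorem \ref{exact} gives the exact range for $\CE$ together with its twists, in terms of an invariant of the sets $S_k$ alone. Theorem \ref{sections} shows that, for quasi-projective maps, $(*)$ holds for the closures in projective space if, and only if, the conclusion holds for $\CE$ and for its general linear sections. Abstract quasi-proper maps, not assumed separated and of finite type, are not treated here.

\bigskip

The paper is arranged as follows. Section \ref{s1} fixes the notation and defines the sets $S_k$. They are a relative version of Scheja's singular sets \cite{Sch}.

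In Section \ref{s2} perfection below $n$ is characterized through the failure of the tensor product to commute with products. Criteria of this type go back to Raynaud and Gruson \cite{RG} and Brown \cite{Br}. Ours refines \cite[Propositions 2.7 and 4.6]{AJS} by keeping track of degrees.

Section \ref{s3} measures the same failure for the twisted inverse image. This gives a numerical invariant of a morphism, which we bound by the dimension of a boundary. The idea that lack of finiteness is carried by an object living at infinity appears in other forms in the work of Efimov \cite{Ef} and of Clausen and Scholze \cite{CS}.

Section \ref{s4} contains the main theorems. The key step is Lemma \ref{local}, which transfers the problem, locally on $X$, to an open subset of projective space. Section \ref{s5} proves the converse by linear sections. In Section \ref{s6} we extend the semicontinuity and Grauert theorems of \cite[\S5]{AJS} to non proper maps and see that the range is optimal.

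\section{Preliminaries and notation}\label{s1}

\begin{cosa}\label{conv}
All schemes are quasi-compact and quasi-separated, and all tensor products of complexes are derived. We put $\inf\CN:=\inf\{i:\h^i(\CN)\neq0\}$, so that $\inf0=+\infty$, and $\dim\emptyset=-\infty$. The projection formula and flat base change \cite[(3.9.4), (3.9.5)]{Li} will be used freely. We write $\perf^{\ge0}(X)$ for the class of complexes that are locally isomorphic to a bounded complex of finite free modules placed in degrees $\ge0$.

Products of complexes are taken in $\D_\qc(X)$, see \cite[2.6]{AJS}. They need not commute with restriction to open subsets. Derived direct images preserve them, being right adjoints. A product of complexes with $\inf\ge m$ has $\inf\ge m$, since this condition means being right orthogonal to the complexes with cohomology in degrees $<m$.

Let $S\subset X$ be closed and constructible, and let $j$ be the inclusion of its complement. There is a triangle $\rG_S\CN\to\CN\to\R j_*j^*\CN\overset{+}\to$ in $\D_\qc(X)$. The functor $\rG_S$ does not decrease $\inf$. It commutes with tensor products, restriction to open subsets and affine direct images. A complex supported on a closed set that lies in an open subset $U$ is the derived direct image of its restriction to $U$.
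\end{cosa}

\begin{cosa}\label{dual}
\textbf{Twisted inverse image.} For separated finite type maps of Noetherian schemes there is a pseudofunctor $u\mapsto u^!$ on $\D_\qc^+$ \cite[\S4.8]{Li}. For an open embedding it is restriction. For a proper map it is induced by the right adjoint of $\R u_*$ on $\D_\qc$. For a projective space of relative dimension $r$ it is $\omega[r]\otimes u^*(-)$, with $\omega$ invertible. We need two estimates.
\begin{enumerate}[(a)]
\item If $i\colon S\to U$ is a closed embedding, then $\inf i^!\CN=\inf\rG_S\CN$. Indeed, $i_*i^!\CN=\R\mathcal Hom(\CO_S,\rG_S\CN)$, and a nonzero quasi-coherent sheaf supported on $S$ has nonzero local sections killed by the ideal of $S$.
\item If $u\colon U\to\spec A_0$ is proper with fibers of dimension $\le t$, then $\inf u^!M\ge-t$ for every $A_0$-module $M$. This follows by adjunction, because $R^iu_*$ vanishes on quasi-coherent sheaves for $i>t$.
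\end{enumerate}
\end{cosa}

\begin{cosa}
\textbf{Relative perfect complexes.} Let $f\colon X\to Y$ be of finite type. A complex $\CE\in\D_\qc(X)$ is \emph{perfect over $Y$} if $i_*(\CE|_V)$ is perfect for every closed embedding $i\colon V\to P$ of an open subset of $X$ into a smooth $Y$-scheme. It suffices to test one embedding for each member of an open covering \cite[Proposition 4.4]{Il}. Such a complex has finite flat dimension over $Y$. The notion is stable under tensoring with perfect complexes and under direct image by closed embeddings.

If $f$ is pseudo-coherent, in particular if $Y$ is Noetherian, these are exactly the $f$-perfect complexes of \cite{AJS}, by Corollary 4.2 of that paper. For other maps we must use Illusie's definition. For example, if $X$ is a non isolated point of $Y=\spec(\prod_{\mathbb N}\mathbb F_2)$, then $f$ is proper and $\CO_X$ is $f$-perfect in the sense of \cite{AJS}, but $f_*\CO_X$ is not finitely presented.
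\end{cosa}

\begin{cosa}\label{loci}
\textbf{Depth loci.} Let $\CE$ be perfect over $Y$, $x\in X$ and $y=f(x)$. Choose $i\colon V\to P$ as above, with $x\in V$ and $P$ of pure relative dimension $r$. Put $\CQ=i_*(\CE|_V)$ and
\[
\delta_\CE(x):=r+\inf(\CQ_x\otimes_{\CO_{P,x}}\kappa(x)).
\]
Take elements of $\CO_{X,x}$ that generate the maximal ideal of $\CO_{X_y,x}$. Let $\depth_x\CE(y)$ be the first degree in which the derived fiber $\CE_x\otimes_{\CO_{Y,y}}\kappa(y)$ has nonzero local cohomology with respect to them. The derived fiber is a perfect complex over the regular local ring $\CO_{P_y,x}$, and its cohomology is killed by the ideal of $X_y$. So $\depth_x\CE(y)$ is its depth over this ring, whose dimension is $r-\trdeg_{\kappa(y)}\kappa(x)$. The Auslander--Buchsbaum formula gives
\[
\delta_\CE(x)=\depth_x\CE(y)+\trdeg_{\kappa(y)}\kappa(x).
\]
Hence neither side depends on the choices. The \emph{depth loci} of $\CE$ are
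\[
S_k=S_k(\CE):=\{x\in X:\delta_\CE(x)\le k\}\qquad(k\in\ZZ).
\]
Locally they are defined by minors of the differentials of $\CQ$, so they are closed and constructible. They increase with $k$, they are empty for $k\ll0$, and they equal $\supp\CE$ for $k\gg0$. Direct image by a closed embedding does not change them.
\end{cosa}

\begin{cosa}
\textbf{Boundaries.} Write $\dim(Z/Y):=\sup_y\dim Z_y$. A separated $Y$-scheme $S$ of finite type is an open subscheme of a proper one, by Nagata's theorem \cite[Theorem 4.1]{Co}. We define
\[
b(S/Y):=\min_T\,\dim\bigl((T\setminus S)/Y\bigr),
\]
where $T$ runs over the proper $Y$-schemes that contain $S_{\rm red}$ as an open subscheme. Thus $b(S/Y)=-\infty$ exactly when $S$ is proper over $Y$.
\end{cosa}

\section{Characterizing perfection below a degree}\label{s2}

\begin{cosa}\label{below}
Let $A$ be a ring and $n\in\ZZ$. An object of $\D(A)$ is \emph{perfect below $n$} if it is isomorphic to a bounded complex $K$ of projective modules with $K^i$ finitely generated for $i<n$. This property is stable under extension of scalars. An object of $\D_\qc(Y)$ is perfect below $n$ if it is so on every affine open subset.

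An object that is perfect below $n$ for all $n$ is perfect. Indeed, suppose that its cohomology vanishes in degrees $>e$, and take $K$ as above for $n=e+1$. Then $\ker d^e$ is a direct summand of $K^e$, so $\tau^{\le e}K$ is strictly perfect.
\end{cosa}

\begin{cosa}
\textbf{The defect.} Let $f\colon X\to\spec A$ be a morphism and $\CE\in\D_\qc(X)$. For an $A$-module $M$ we abbreviate $\CE\otimes\LL f^*\widetilde M$ to $\CE\otimes_AM$. Given a family $\M=(M_\lambda)$ of $A$-modules, put
\[
\Delta_X(\CE)=\Delta_X(\CE,\M):=\cone\Bigl(\CE\otimes_A\prod M_\lambda\lto\prod(\CE\otimes_AM_\lambda)\Bigr).
\]
If $\CE$ is perfect over $A$, this complex is bounded below by \ref{conv}.
\end{cosa}

\begin{lem}\label{funct}
Let $g\colon X\to X'$ be a map of $A$-schemes, $\CL$ a perfect complex on $X$ and $q\colon\PP^r_X\to X$ the projection. Then
\begin{gather*}
\R g_*\Delta_X(\CE)\cong\Delta_{X'}(\R g_*\CE),\qquad
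\CL\otimes\Delta_X(\CE)\cong\Delta_X(\CL\otimes\CE),\\
q^*\Delta_X(\CE)\cong\Delta_{\PP^r_X}(q^*\CE).
\end{gather*}
\end{lem}

\begin{proof}
The three functors commute with $-\otimes_AM$, naturally in $M$. So it is enough that they preserve products. The first two are right adjoints. For the third, the functors $\R q_*(\CO(m)\otimes-)$, $m\in\ZZ$, preserve products and jointly detect isomorphisms. Their composites with $q^*$ are the tensor products with the perfect complexes $\R q_*\CO(m)$, and these preserve products.
\end{proof}

We recall two results from \cite{RG}; see also \cite[Tags 059M, 059X]{SP}. A module $C$ is Mittag-Leffler if, and only if, $C\otimes\prod M_\lambda\to\prod(C\otimes M_\lambda)$ is injective for every family. A countably generated flat Mittag-Leffler module is projective.

\begin{prop}\label{crit}
A bounded complex $K$ of countably generated projective $A$-modules is perfect below $n$ if, and only if, $\inf\Delta_{\spec A}(K,\M)\ge n$ for every family $\M$.
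\end{prop}

\begin{proof}
For a projective module $P$, the map $P\otimes\prod M_\lambda\to\prod(P\otimes M_\lambda)$ is injective. Its cokernel $D(P)$ vanishes if $P$ is finitely generated. The defect of a bounded complex of projectives is obtained by applying $D$ termwise. This proves necessity.

For sufficiency, let $m<n$ and suppose that $K^i$ is finitely generated for $i<m$. By induction it is enough to replace $K$ by a complex of the same kind whose terms of degree $\le m$ are finitely generated. Adding a contractible complex in degrees $m$ and $m+1$, we may assume that $K^m$ is free with basis $e_1,e_2,\dots$. Write $d=d^m$. As $D(K^{m-1})=0$, the hypothesis says that $D(d)$ is injective for every family.

Let $F_N$ be the span of the $e_j$ with $j>N$. We claim that $d|_{F_N}$ is universally injective for some $N$. If not, choose for each $N$ a module $M_N$ and a nonzero $z_N\in F_N\otimes M_N$ killed by $d$. An element of $K^m\otimes\prod M_N$ involves only finitely many $e_j$. So $(z_N)_N$ has a nonzero class in $D(K^m)$, and this class is killed by $D(d)$, a contradiction.

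For such an $N$ the module $C=K^{m+1}/d(F_N)$ is flat and countably generated. By the snake lemma, the kernel of $C\otimes\prod M_\lambda\to\prod(C\otimes M_\lambda)$ is isomorphic to that of $D(F_N)\to D(K^{m+1})$, which is zero. Therefore $C$ is projective. The quotient of $K$ by the acyclic subcomplex $F_N\to d(F_N)$ is the complex we wanted.
\end{proof}

\begin{cor}\label{twists}
Let $X$ be separated and finitely presented over $A$, and let $\CE$ be perfect over $A$.
\begin{enumerate}[1.]
\item $\R\Gamma(X,\CE)$ is perfect below $n$ if, and only if, $\inf\R\Gamma(X,\Delta_X(\CE,\M))\ge n$ for all $\M$.
\item $\R\Gamma(X,\CE\otimes\CL)$ is perfect below $n$ for all $\CL\in\perf^{\ge0}(X)$ if, and only if, $\inf\Delta_X(\CE,\M)\ge n$ for all $\M$.
\end{enumerate}
\end{cor}

\begin{proof}
1. If $V\subset X$ is affine, $\R\Gamma(V,\CE)$ is perfect over a polynomial ring $A[x_1,\dots,x_r]$. So it is represented by a bounded complex of countably generated projective $A$-modules. This property passes to cones, hence to $\R\Gamma(X,\CE)$ by Mayer--Vietoris. Apply Proposition \ref{crit} and Lemma \ref{funct}.

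2. Sufficiency follows from the first part and Lemma \ref{funct}, because $\R\Gamma(X,\CL\otimes-)$ does not decrease $\inf$. Conversely, suppose that $e=\inf\Delta_X(\CE,\M)<n$ for some $\M$, and let $\CH$ be the cohomology sheaf in degree $e$. There is an affine map $\pi\colon X\to X_0$ to a Noetherian scheme. Choose a nonzero coherent subsheaf $\CF\subset\pi_*\CH$. By \cite[Theorem 4.1]{LN} there is a perfect complex $\CG$ with a map $\CG\to\CF$ that is an isomorphism on cohomology in degrees $\ge0$. Then $\CL=(\LL\pi^*\CG)^\vee$ belongs to $\perf^{\ge0}(X)$, and
\[
\h^e(X,\CL\otimes\Delta_X(\CE))=\Hom(\CG,\pi_*\Delta_X(\CE)[e])=\Hom(\CF,\pi_*\CH)\neq0 .
\]
By the first part, $\R\Gamma(X,\CE\otimes\CL)$ is not perfect below $n$.
\end{proof}

\section{Measuring the lack of properness}\label{s3}

\begin{cosa}
Let $A_0\to A$ be a ring homomorphism with $A_0$ Noetherian, and let $\M$ be a family of $A$-modules, which we also regard as $A_0$-modules. For a separated map of finite type $u\colon U\to\spec A_0$ put
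\[
\Theta_U=\Theta_U(\M):=\cone\Bigl(u^!\prod M_\lambda\lto\prod u^!M_\lambda\Bigr).
\]
It is bounded below, by \ref{dual}(b) applied to a compactification. If $g\colon U'\to U$ is proper, the right adjoint of $\R g_*$ preserves products, and therefore
\begin{equation}\label{thetaproper}
\Theta_{U'}\cong g^!\Theta_U .
\end{equation}
\end{cosa}

\begin{cosa}\label{chart}
\textbf{Charts.} Let $X_0$ be separated of finite type over $A_0$, and $V_0\subset X_0$ an affine open subset. We apply the refined Chow lemma (\cite[I, 5.7.14]{RG}, \cite[Corollary 2.6]{Co}) to the schematic closure of $V_0$. It gives a proper map $\Lambda_0\to X_0$ that is an isomorphism over $V_0$, and a closed embedding of $\Lambda_0$ into an open subset $W_0\subset\PP^r_{A_0}$. These two maps make $\Lambda_0$ a closed subscheme of $\PP^r_{X_0}$. Identify $V_0$ with its preimage in $\Lambda_0$ and put $W_0'=W_0\setminus(\Lambda_0\setminus V_0)$. Then $V_0=\Lambda_0\cap W_0'$ is closed in $W'_0$.

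We call these data a \emph{chart} at $V_0$. The listed properties are stable under base change. Dropping the subscript $0$ will denote base change to $A$.
\end{cosa}

\begin{lem}\label{compare}
For a closed subscheme $S_0\subset X_0$ and a chart at $V_0$,
\[
\inf\bigl(\Theta_{S_0}|_{S_0\cap V_0}\bigr)=\inf\rG_{S\cap V}\bigl(\Delta_W(\CO_W)|_{W'}\bigr)-r .
\]
\end{lem}

\begin{proof}
The preimage of $S_0$ in $\Lambda_0$ is proper over $S_0$, and this map is an isomorphism over $S_0\cap V_0$. The same preimage is a closed subscheme of $W_0$. Applying \eqref{thetaproper} to both maps and restricting, we get
\[
\Theta_{S_0}|_{S_0\cap V_0}\cong\iota^!(\Theta_{W_0}|_{W'_0}),
\]
where $\iota\colon S_0\cap V_0\to W'_0$ is the closed embedding. By \ref{dual}(a), this complex has the same $\inf$ as $\rG_{S_0\cap V_0}(\Theta_{W_0}|_{W'_0})$.

Let $\pi\colon W\to W_0$ be the projection. As $W_0$ is flat over $A_0$, we have $\pi_*(\CO_W\otimes_AM)=\CO_{W_0}\otimes_{A_0}M$ for every $A$-module $M$. Since $\pi_*$ preserves products,
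\[
\Theta_{W_0}\cong\omega[r]\otimes\pi_*\Delta_W(\CO_W).
\]
Finally $\pi$ is affine, so $\pi_*$ preserves $\inf$ and commutes with local cohomology.
\end{proof}

\begin{cosa}\label{cdef}
Let $S$ be separated and finitely presented over $A$. Choose a \emph{model} of $S$, that is, a separated scheme $S_0$ of finite type over a Noetherian ring $A_0\to A$ whose base change is $S$. We define
\[
c(S/A):=\sup_{\M}\bigl(-\inf\Theta_{S_0}(\M)\bigr),
\]
where $\M$ runs over all families of $A$-modules.

The right-hand side in Lemma \ref{compare} involves only objects over $A$. Taking $X_0=S_0$, we see that $\inf\Theta_{S_0}(\M)$ is unchanged when the model is extended to a Noetherian ring $A_1$ with $A_0\to A_1\to A$. Every model comes from a finitely generated $\ZZ$-algebra, and any two such models become isomorphic over a finitely generated subring of $A$ \cite[8.8.2, 8.10.5]{EGA}. Thus $c(S/A)$ does not depend on the model.

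Let $X$ be separated and finitely presented over $A$. For a closed constructible subset $S\subset X$ we define $c(S/A)$ using any finitely presented closed subscheme structure. Finitely many such subschemes descend to a common model of $X$. So Lemma \ref{compare} shows that the choice is irrelevant, and that $S\subset S'$ implies $c(S/A)\le c(S'/A)$. For an $A$-algebra $A'$ we have $c(S_{A'}/A')\le c(S/A)$, since $A'$-modules are $A$-modules.
\end{cosa}

\begin{prop}\label{bounds}
Let $S$ be separated and finitely presented over $A$. If $S$ is proper, then $c(S/A)=-\infty$. Otherwise
\[
1\le c(S/A)\le b(S/A)+1 .
\]
\end{prop}

\begin{proof}
A proper $S$ has a proper model, and then $\Theta_{S_0}=0$ by \eqref{thetaproper}. Assume that $S$ is not proper.

\emph{Upper bound.} Let $S_{\rm red}$ be open in a proper $A$-scheme $T$, with complement of relative dimension $t$. We first reduce to a Noetherian situation. By \cite[Tag 09ZR]{SP}, $T$ is a filtered limit of proper finitely presented $A$-schemes $T_\alpha$ whose transition maps are closed embeddings. For large $\alpha$, $S_{\rm red}$ is the preimage of compatible quasi-compact open subsets $U_\alpha\subset T_\alpha$, and $S_{\rm red}\to S$ extends to $U_\alpha\to S$. This map is surjective. It is also a closed embedding for large $\alpha$: over an affine open subset of $S$ the $U_\alpha$ are eventually affine \cite[C.6]{TT}, and their finitely many algebra generators eventually come from $S$.

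The sets $\{y:\dim(T_\alpha\setminus U_\alpha)_y>t\}$ are constructible \cite[9.2.6.1]{EGA} and decrease with $\alpha$. Their intersection is empty, because $(T_\alpha)_y=T_y$ for large $\alpha$, the fibers being Noetherian. By compactness of the constructible topology, one of these sets is empty. In view of \ref{cdef} we may replace $S\subset T$ by $U_\alpha\subset T_\alpha$. By \cite[8.3.4, 8.10.5]{EGA} this pair has a model $j\colon S_0\to T_0$, with $v\colon T_0\to\spec A_0$ proper and $Z_0=T_0\setminus S_0$ of relative dimension $\le t$.

Put $\CN_\lambda=v^!M_\lambda$. Both $v^!$ and $\R j_*$ preserve products. Hence the map that defines $\Theta_{S_0}$ is the restriction to $S_0$ of $\prod\CN_\lambda\to\prod\R j_*j^*\CN_\lambda$, and
\[
\Theta_{S_0}\cong j^*\Bigl(\prod\rG_{Z_0}\CN_\lambda\Bigr)[1].
\]
By \ref{dual}, $\inf\rG_{Z_0}\CN_\lambda=\inf\,(v|_{Z_0})^!M_\lambda\ge-t$. It follows that $\inf\Theta_{S_0}\ge-t-1$.

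\emph{Lower bound.} By the valuative criterion there are a valuation ring $R$ over $A$ and a point of $S$ with values in its fraction field that does not extend to $R$. The point does extend to a section of a compactification of $S_R$. This section meets $S_R$ in a closed subscheme isomorphic to $\spec R[1/a]$, where $a$ is a nonzero non unit. By \ref{cdef}, $c(S/A)\ge c(\spec R[1/a]/R)$. Take the model $\spec\ZZ[z,z^{-1}]$ over $\ZZ[z]$, with $z\mapsto a$, and the family $(R/a^\lambda R)_{\lambda\ge1}$. Then $\Theta$ is the module $(\prod R/a^\lambda R)[1/a]$ placed in degree $-1$. It is not zero, since no power of $a$ kills $(1,1,\dots)$.
\end{proof}

\section{Relative perfection for non proper morphisms}\label{s4}

We begin with a formula of Auslander--Buchsbaum type.

\begin{lem}\label{AB}
Let $W$ be a scheme, $\CQ$ a perfect complex on it and $\CN\in\D^+_\qc(W)$. Put $\Sigma_m=\{x:\inf(\CQ_x\otimes\kappa(x))\le m\}$. Then
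\[
\inf(\CQ\otimes\CN)=\min_m\,\bigl(m+\inf\rG_{\Sigma_m}\CN\bigr).
\]
\end{lem}

\begin{proof}
Let $j_m$ be the inclusion of $W\setminus\Sigma_{m-1}$ and $\CN_m=j_m^*\rG_{\Sigma_m}\CN$. There are triangles
\begin{equation}\label{filt}
\rG_{\Sigma_{m-1}}\CN\lto\rG_{\Sigma_m}\CN\lto\R j_{m*}\CN_m\overset+\lto.
\end{equation}
We claim that $\inf(j_m^*\CQ\otimes\CN_m)=m+\inf\CN_m$. It suffices to check this on the stalk at a point $x\in\Sigma_m\setminus\Sigma_{m-1}$ where $\CN_m$ is not zero. Over $R=\CO_{W,x}$, a minimal free complex representing $\CQ_x$ starts with $d\colon Q^m\to Q^{m+1}$, where $Q^m$ has rank $\rho>0$. The ideal $J$ of $\rho\times\rho$ minors of $d$ defines $\Sigma_m$ in $\spec R$.

Let $H$ be the lowest nonzero cohomology module of $(\CN_m)_x$, and $e$ its degree. It is supported on $V(J)$ and $J$ is finitely generated. So $H$ contains a submodule $R/\mathfrak a\neq0$ with $J\subset\mathfrak a$. By McCoy's theorem, a matrix with $\rho$ columns over a nonzero ring is not injective if its $\rho\times\rho$ minors vanish. Hence $d\otimes R/\mathfrak a$ is not injective, and neither is $d\otimes H$. The complex $\CQ_x\otimes(\CN_m)_x$ has no cohomology below degree $m+e$, and its cohomology in that degree is $\ker(d\otimes H)$. This proves the claim.

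We have $\Sigma_m=\emptyset$ for $m\ll0$ and $\CQ\otimes\CN=\CQ\otimes\rG_{\Sigma_m}\CN$ for $m\gg0$. Tensoring \eqref{filt} with $\CQ$ and using the claim gives the inequality $\ge$. Conversely, suppose $\inf(\CQ\otimes\CN)\ge n$. Then $j_m^*\CQ\otimes\CN_m=j_m^*\rG_{\Sigma_m}(\CQ\otimes\CN)$ has $\inf\ge n$, so $\inf\CN_m\ge n-m$. Induction with \eqref{filt} yields $\inf\rG_{\Sigma_m}\CN\ge n-m$.
\end{proof}

From here to Theorem \ref{exact}, $X$ is separated and finitely presented over $A$, and $\CE$ is perfect over $A$. We write $\CN^\sharp:=\CN\oplus\CN[-1]$, and note that $\inf\CN^\sharp=\inf\CN$.

\begin{lem}\label{local}
Take a chart of a model of $X$, and let $i\colon V\to W'$ be the corresponding closed embedding. Then
\[
i_*\bigl(\Delta_X(\CE)|_V\bigr)^\sharp\cong\bigl(i_*(\CE|_V)\otimes\Delta_W(\CO_W)|_{W'}\bigr)^\sharp .
\]
\end{lem}

\begin{proof}
Let $q\colon\PP^r_X\to X$ and $p\colon\PP^r_X\to\PP^r_A$ be the projections. The closed subscheme $\Lambda$ meets $X\times_AW'$ in the graph $\gamma\colon V\to X\times_AW'$ of $i$. This graph is a section of the smooth map $V\times_AW'\to V$, so $\gamma_*\CO_V$ is perfect. The class of $(\gamma_*\CO_V)^\sharp$ in the Grothendieck group with supports is zero. By Thomason's extension theorem \cite[5.2.2]{TT}, it is the restriction of a perfect complex $\CG$ on $\PP^r_X$ supported on $\Lambda$. Define
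\[
\Phi(\CN):=\R p_*(\CG\otimes q^*\CN).
\]
The projection formula gives $\Phi(\CN)|_{W'}\cong i_*(\CN|_V)^\sharp$ for all $\CN\in\D_\qc(X)$. Let $w\colon W\to\PP^r_A$ be the inclusion and $\CE'=\Phi(\CE)|_W$. Since $\Lambda\subset X\times_AW$, we have $\Phi(\CE)\cong\R w_*\CE'$ by \ref{conv}.

Let us see that $\CE'$ is perfect. The map $\Lambda\to W$ is a closed embedding. So every point of $W$ has an affine neighborhood $\spec B$ over which $\Lambda$ is contained in $U_B$, for some affine open subset $U\subset X$. On $\spec B$ the complex $\CE'$ is given by $K=\R\Gamma(U_B,\CG\otimes q^*\CE)$. Choose a closed embedding $U\to\spec A[x_1,\dots,x_e]$. The complex $\R\Gamma(U_B,q^*\CE)$ is perfect over $B[x]=B[x_1,\dots,x_e]$. So is $K$, because $\CG|_{U_B}$ lies in the thick subcategory generated by the structure sheaf.

There are $b_l\in B$ such that $x_l-b_l$ vanishes on $\Lambda\cap U_B$. Thus $K$ becomes zero after inverting $x_l-b_l$. As $K$ is compact, for large $\nu$ all the $(x_l-b_l)^\nu$ act on it as zero in $\D(B[x])$. Therefore $K$ is a direct summand of its tensor product with the Koszul complex on these elements, which is
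\[
K\otimes_{B[x]}B[x]/\bigl((x_1-b_1)^\nu,\dots,(x_e-b_e)^\nu\bigr).
\]
The quotient ring is finite free over $B$. Hence $K$ is perfect over $B$, as required.

Now Lemma \ref{funct} gives
\[
\Phi(\Delta_X(\CE))\cong\Delta_{\PP^r_A}(\Phi(\CE))\cong\R w_*\Delta_W(\CE')\cong\R w_*\bigl(\CE'\otimes\Delta_W(\CO_W)\bigr),
\]
and the statement follows by restricting to $W'$.
\end{proof}

\begin{prop}\label{formula}
Let $X_0$ be a model of $X$ to which the depth loci $S_k$ of $\CE$ descend, as an increasing sequence of closed subschemes $S_{k,0}$.
\begin{enumerate}[1.]
\item For every affine open subset $V_0\subset X_0$ and every family $\M$,
\[
\inf\bigl(\Delta_X(\CE)|_V\bigr)=\min_k\Bigl(k+\inf\bigl(\Theta_{S_{k,0}}|_{S_{k,0}\cap V_0}\bigr)\Bigr).
\]
\item If $C\subset X$ is closed, constructible and proper over $A$, then $\rG_C\Delta_X(\CE)=0$.
\end{enumerate}
\end{prop}

\begin{proof}
1. Take a chart at $V_0$ and put $\CQ=i_*(\CE|_V)$ and $\CN=\Delta_W(\CO_W)|_{W'}$. By Lemma \ref{local} the left-hand side is $\inf(\CQ\otimes\CN)$. By the definition of $\delta_\CE$, the set $\Sigma_{k-r}$ attached to $\CQ$ is $S_k\cap V$. Lemma \ref{AB} then gives
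\[
\inf(\CQ\otimes\CN)=\min_k\,\bigl(k-r+\inf\rG_{S_k\cap V}\CN\bigr),
\]
and Lemma \ref{compare} finishes the computation.

2. Choose the model so that $C$ descends too. As $c(C/A)=-\infty$, Lemma \ref{compare} shows that $\rG_{C\cap V}\CN=0$ in every chart. Apply $\rG_{C\cap V}$ to the isomorphism of Lemma \ref{local}.
\end{proof}

\begin{thm}\label{exact}
Let $A$ be any ring, $X$ a separated $A$-scheme of finite presentation, $\CE$ a complex perfect over $A$ and $n\in\ZZ$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\R\Gamma(X,\CE\otimes\CL)$ is perfect below $n$ for every $\CL\in\perf^{\ge0}(X)$.
\item $c(S_k(\CE)/A)\le k-n$ for every $k$.
\end{enumerate}
\end{thm}

\begin{proof}
Letting $V_0$ and $\M$ vary in Proposition \ref{formula}, we obtain
\[
\inf_{\M}\,\inf\Delta_X(\CE,\M)=\min_k\,\bigl(k-c(S_k/A)\bigr).
\]
The result now follows from Corollary \ref{twists}(2).
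\end{proof}

\begin{thm}\label{main}
Let $f\colon X\to Y$ be separated of finite type, $\CE$ a complex perfect over $Y$ and $n\in\ZZ$. If
\[
b(S_k(\CE)/Y)<k-n\qquad\text{for every }k,
\]
then $\R f_*\CE$ is perfect below $n$.
\end{thm}

\begin{proof}
The hypothesis passes to open subsets of $Y$, so let $Y=\spec A$. There is a closed embedding of $X$ into a separated $A$-scheme of finite presentation \cite[Tag 01ZJ]{SP}. Replacing $\CE$ by its direct image changes neither the depth loci nor $\R f_*\CE$. So we may assume that $X$ is finitely presented. By Proposition \ref{bounds}, $c(S_k/A)\le b(S_k/A)+1\le k-n$, and Theorem \ref{exact} applies.
\end{proof}

\begin{cor}\label{proper}
Let $f\colon X\to Y$ be separated of finite type and $\CE$ perfect over $Y$. Then $\R f_*(\CE\otimes\CL)$ is perfect for every perfect $\CL$ if, and only if, $\supp\CE$ is proper over $Y$.
\end{cor}

\begin{proof}
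If the support is proper, Theorem \ref{main} applies to $\CE\otimes\CL$ for every $n$, and we conclude by \ref{below}. For the converse we may assume $Y=\spec A$, since a perfect complex on a quasi-compact open subset of $X$ is a direct summand of the restriction of one on $X$. As before, we may assume that $X$ is finitely presented. Theorem \ref{exact}, applied for every $n$, gives $c(\supp\CE/A)=-\infty$. So the support is proper by Proposition \ref{bounds}.
\end{proof}

\begin{rem}
This limiting case contains \cite[Theorem 3.3(2)]{AJS} for proper pseudo-coherent maps. We record it for comparison only: sufficiency also follows from Kiehl's theorem, and necessity is a variant of Lipman's theorem discussed in \cite{Sa}.
\end{rem}

\begin{cor}\label{sheaf}
Let $f\colon X\to Y$ be finitely presented. Assume that $X$ is open in a proper $Y$-scheme, with complement of relative dimension $\le t$. Let $\CF$ be a finitely presented $\CO_X$-module, flat over $Y$, such that each $\CF_y$ has depth $\ge d$ at the closed points of $X_y$. Then $\R f_*\CF$ is perfect below $d-t-1$.
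\end{cor}

\begin{proof}
The sheaf $\CF$ is perfect over $Y$ \cite[\S4]{Il}. We have $S_k=\emptyset$ for $k<d$, and $b(S_k/Y)\le t$ for all $k$.
\end{proof}

\begin{ex}
The bound is attained for all $0\le t<d$. Over a field, let $X\subset\PP^d$ be the complement of the linear subspace $x_{t+1}=\dots=x_d=0$. Consider the Laurent monomials of degree zero in which exactly the variables $x_{t+1},\dots,x_d$ have negative exponent. They give infinitely many independent \v Cech classes in $\h^{d-t-1}(X,\CO_X)$. So $\R\Gamma(X,\CO_X)$ is not perfect below $d-t$.
\end{ex}

\begin{ex}
One might hope to replace $c$ by $b+1$ in Theorem \ref{exact}. Hironaka's surface \cite[V, 5.7.3]{HAG} shows that this is not possible. Choose ten points on a smooth cubic in $\PP^2_{\mathbb C}$ whose classes, together with that of $\CO(1)$, are linearly independent in the Picard group of the cubic. Let $T$ be their blow-up, $C$ the strict transform of the cubic and $S=T\setminus C$. Then $C^2=-1$. The map $\operatorname{Pic}T\to\operatorname{Pic}C$ is injective, so $S$ contains no complete curve.

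For $\CL\in\perf^{\ge0}(S)$, the sheaf $\h^0(\CL)$ is torsion free. Hence it embeds in the restriction of a vector bundle $\mathcal V$ on $T$. For $m\gg0$ the bundle $\mathcal V(mC)|_C$ has no sections, so $\h^0(S,\CL)$ is finite dimensional. Theorem \ref{exact}, with $\CE=\CO_S$ and $n=1$, gives $c(S/\mathbb C)\le1$.

On the other hand $b(S/\mathbb C)=1$. Otherwise $S$ would have a normal compactification $T'$ with finite boundary. In the closure of $S$ in $T\times T'$, the complement of $S$ is the preimage of $C$. It is connected by Zariski's theorem, so $T'\setminus S$ is a single point. If $U$ is an affine neighborhood of this point, $T'\setminus U$ is complete and contained in $S$, hence finite. By normality $\Gamma(U,\CO_U)=\mathbb C$, which is absurd.
\end{ex}

\section{A converse by linear sections}\label{s5}

In spite of the last example, the inequalities $(*)$ become necessary once linear sections are taken into account. No twisting is needed for this.

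\begin{cosa}
Let $X$ be a locally closed subscheme of $\PP^r_Y$ and $\CE$ a complex perfect over $Y$. Let $\overline S_k$ be the closure of $S_k$ in $\PP^r_Y$. The sets $B_k=\overline S_k\setminus S_k=\overline S_k\setminus X$ are closed and increase with $k$.

For $s\ge0$, let $G^{(s)}=\mathbb A_Y^{s(r+1)}$ be the space of $s$-tuples of linear forms, and $H^{(s)}\subset\PP^r_{G^{(s)}}$ their common zero locus. The projection $H^{(s)}\to\PP^r_Y$ is a vector bundle. Let $X^{(s)}\subset H^{(s)}$ be the preimage of $X$, and $\CE^{(s)}$ the inverse image of $\CE$. The map $f^{(s)}\colon X^{(s)}\to G^{(s)}$ is the family of sections of $X$ by $s$ hyperplanes. Notice that $f^{(0)}=f$.
\end{cosa}

\begin{lem}\label{step}
Let $Y=\spec A$ and let $X$ be finitely presented. Assume that $\dim(B_k/Y)<k-n$ for all $k>n$, and that $B_n$ is disjoint from the zero set $C$ of a form of positive degree. If $\R\Gamma(X,\CE)$ is perfect below $n$, then $B_n=\emptyset$.
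\end{lem}

\begin{proof}
We show that $\inf\Delta_X(\CE,\M)\ge n$ for all $\M$. Suppose that it equals $e<n$ for some $\M$, and let $\CH\ne0$ be the cohomology sheaf in degree $e$. By Proposition \ref{bounds}, $c(S_k/A)\le k-n$ for $k>n$. So Proposition \ref{formula}(1) shows that the restriction of $\Delta_X(\CE)$ to $X\setminus S_n$ has $\inf\ge n$. Thus $\CH$ is supported on $S_n$, and it is also the lowest cohomology sheaf of $\CN=\rG_{S_n}\Delta_X(\CE)$.

The set $C\cap S_n=C\cap\overline S_n$ is proper over $A$. By Proposition \ref{formula}(2), $\CN\cong\R j_*j^*\CN$, where $j$ is the inclusion of $X\setminus C$. Hence $\CH\cong j_*j^*\CH$. The scheme $X\setminus C$ is quasi-affine, so the nonzero sheaf $j^*\CH$ has a nonzero global section. Therefore
\[
\h^e(X,\Delta_X(\CE))=\Gamma(X,\CH)\neq0,
\]
which contradicts Corollary \ref{twists}(1).

Now Corollary \ref{twists}(2) and Theorem \ref{exact} give $c(S_n/A)\le0$. By Proposition \ref{bounds}, $S_n$ is proper, and so it is closed in $\PP^r_A$.
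\end{proof}

\begin{thm}\label{sections}
Let $X$ be a locally closed subscheme of $\PP^r_Y$, $\CE$ a complex perfect over $Y$ and $n\in\ZZ$. The following are equivalent:
\begin{enumerate}[(i)]
\item $\dim(B_k/Y)<k-n$ for every $k$.
\item For every $s\ge0$, the complex $\R f^{(s)}_*\CE^{(s)}$ is perfect below $n$ on some open subset of $G^{(s)}$ that maps onto $Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Taking a direct image by a closed embedding, we may assume that $X$ is open in $\PP^r_Y$. The direct image of $\CE^{(s)}$ on $X\times_YG^{(s)}$ is the inverse image of $\CE$ tensored with the Koszul complex of the $s$ universal forms. So $\CE^{(s)}$ is perfect over $G^{(s)}$. At a point of $X^{(s)}$ the fiber of this Koszul complex has $\inf=-s$. It follows that $S_j(\CE^{(s)})$ is the preimage of $S_{j+s}(\CE)$. The map $H^{(s)}\to\PP^r_Y$ is open, so preimages commute with closures. Hence the boundary $B_j^{(s)}$ of $S_j(\CE^{(s)})$ is the preimage of $B_{j+s}$.

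Let $\eta$ be the generic point of the fiber of $G^{(s)}$ over $y\in Y$. Cutting with $s$ generic hyperplanes gives
\begin{equation}\label{generic}
\dim(B^{(s)}_j)_\eta=\begin{cases}\dim(B_{j+s})_y-s&\text{if }\dim(B_{j+s})_y\ge s,\\-\infty&\text{otherwise.}\end{cases}
\end{equation}
Each condition $\dim(B_j^{(s)})_g<j-n$ is open in $g\in G^{(s)}$, by semicontinuity of the fiber dimension of a proper map \cite[13.1.5]{EGA}. All but finitely many of these conditions hold everywhere.

Assume (i). By \eqref{generic}, all the conditions hold on an open subset that contains every such $\eta$. Theorem \ref{main} gives (ii).

Assume (ii). We prove the inequality for $B_k$ by descending induction. It is trivial for $k>n+r$. If $k<n$, then $B_k\subset B_{k+1}=\emptyset$. So let $s=k-n\ge0$, and take $y$ and $\eta$ as above. By induction and \eqref{generic}, $\dim(B^{(s)}_j)_\eta<j-n$ for all $j>n$. In particular $(B_n^{(s)})_\eta\subset(B_{n+1}^{(s)})_\eta$ is finite, so some form of positive degree over $\kappa(\eta)$ vanishes nowhere on it. On a small affine neighborhood of $\eta$ these inequalities persist, the form lifts to one whose zero set misses $B_n^{(s)}$, and $\R f_*^{(s)}\CE^{(s)}$ is perfect below $n$. Lemma \ref{step} gives $(B^{(s)}_n)_\eta=\emptyset$. By \eqref{generic}, this means that $\dim(B_k)_y<s=k-n$.
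\end{proof}

\begin{cor}
In the setting of Theorem \ref{sections}, assume that the boundary of $\supp\CE$ in $\PP^r_Y$ has finite fibers. Then $\R f_*\CE$ is perfect below $n$ if, and only if, $S_n(\CE)$ is proper over $Y$.
\end{cor}

\begin{proof}
The inequalities $\dim(B_k/Y)<k-n$ are automatic for $k>n$. For $k\le n$ they amount to $B_n=\emptyset$, that is, to the properness of $S_n$. So sufficiency follows from Theorem \ref{main}. Locally on $Y$ there is a form whose zero set misses $B_n$, and Lemma \ref{step} gives necessity.
\end{proof}

\section{Semicontinuity and Grauert's theorem without properness}\label{s6}

For $y\in Y$ let $\CE(y)=\CE\otimes\LL f^*\kappa(y)$ be the derived fiber of \cite[5.1]{AJS}, and put $h^i(y)=\dim_{\kappa(y)}\h^i(X,\CE(y))$. For a sheaf that is flat over $Y$, this is the dimension of the cohomology of the usual fiber.

\begin{thm}
Under the hypotheses of Theorem \ref{main}, the following hold for every $i<n$.
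\begin{enumerate}[1.]
\item Over each affine open subset $\spec A\subset Y$ there are a perfect complex $Q$ and a map $\R\Gamma(X_A,\CE)\to Q$, both independent of $i$, inducing isomorphisms
\[
\h^i(X_A,\CE\otimes_AM)\cong\h^i(Q\otimes_AM)
\]
for all $A$-modules $M$.
\item The function $h^i$ is finite and upper semicontinuous.
\item If $Y$ is reduced and $h^i$ is locally constant, then $R^if_*\CE$ is locally free of finite rank, and $(R^if_*\CE)_y\otimes\kappa(y)\to\h^i(X,\CE(y))$ is an isomorphism for every $y\in Y$.
\end{enumerate}
\end{thm}

\begin{proof}
By Theorem \ref{main}, $\R\Gamma(X_A,\CE)$ is represented by a complex $K$ as in \ref{below}. Adding a contractible complex in degrees $n$ and $n+1$, we may take $K^n$ free. The image of $K^{n-1}$ lies in a finite free direct summand $F$ of $K^n$. Let
\[
Q=(\cdots\lto K^{n-2}\lto K^{n-1}\lto F\lto0).
\]
A projection $K^n\to F$ defines a map $K\to Q$. After tensoring with any module, it is an isomorphism on cohomology in degrees $<n$. Together with the projection formula this proves the first assertion. The other two follow from the corresponding facts for the perfect complex $Q$, which are \cite[Theorem 5.4 and Corollary 5.6]{AJS} for the identity map.
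\end{proof}

\begin{ex}
Semicontinuity can fail in degree $n$, even if infinite values are allowed. Let $C$ be a complex elliptic curve, $Y=\operatorname{Pic}^0(C)$, $\mathcal P$ a Poincar\'e bundle on $C\times Y$, and $X$ the relative spectrum of $\bigoplus_{m\ge0}\mathcal P^{\otimes m}$. Then $X\to Y$ is smooth of relative dimension $2$. Its completion to a $\PP^1$-bundle over $C\times Y$ has boundary of relative dimension $1$. So Theorem \ref{main} applies to $\CO_X$ with $n=0$. The function
\[
h^0(y)=\sum_{m\ge0}\dim\h^0(C_{\kappa(y)},\mathcal P_y^{\otimes m})
\]
is infinite at the torsion points of $Y$, which are dense, and it equals $1$ at all other points.
\end{ex}

\end{document}
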